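\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\om{\omega}\def\Om{\Omega}\def\Lam{\Lambda}\def\eps{\varepsilon}
\def\one{\mathbf 1}\def\cA{\mathcal A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Uniform localization is dense in measure]
{Uniform localization is dense in measure\\
for every dimension, every free dynamics\\ and every strength of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider lattice Schr\"odinger operators whose potential is generated by an
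arbitrary free action of $\Z^d$, $d\ge1$, and by a hull with values in a given
interval, however short. We prove that the hull can be changed on a set of
arbitrarily small measure, within the same interval, so that for \emph{every}
phase the operator has simple pure point spectrum and \emph{uniformly} localized
eigenfunctions. No strong disorder, arithmetic or mixing condition is needed. In
particular, the weakly disordered Anderson model becomes uniformly localized at
all energies after a stationary change of a small fraction of its site
potentials. A variant of the construction gives a single hull with almost surely
pure point spectrum at almost every coupling constant.
\end{abstract}

\maketitle

\section{Introduction. The model and the main results}

This paper concerns the operators
\begin{equation}\label{eq:H}
(H_v(\om)\psi)(x)=\sum_{\|y-x\|_1=1}\psi(y)+v(T^x\om)\psi(x),\qquad x\in\Z^d,
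\end{equation}
where $T$ is an action of $\Z^d$ on a phase space $\Om$ and $v:\Om\to\R$ is a
bounded function, the \emph{hull}. The first term is denoted by $\Delta\psi$.

An operator has \emph{uniformly localized eigenfunctions} (ULE) if it has an
orthonormal eigenbasis obeying $|\psi_j(y)|\le Ce^{-m|y-x_j|}$, with $C$ and
$m>0$ independent of $j$. The notion is due to del Rio, Jitomirskaya, Last and
Simon \cite{RJLS}, who showed that it fails for the Anderson model. It does hold,
at large coupling, for certain limit-periodic potentials (P\"oschel \cite{P},
Damanik and Gan \cite{DG}; see also Craig \cite{Cr}) and for monotone
quasi-periodic potentials (Bellissard, Lima and Scoppola \cite{BLS}; see
\cite{CSZ,KPS} for recent extensions). Chulaevsky \cite{Ch} proved ULE and
simplicity of the spectrum, for all phases, for typical lacunary Haar series on
a torus. He requires large coupling, a power-law aperiodicity condition and slow
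divergence of trajectories. He also voices two expectations: that strong disorder
is unavoidable for any rich class of quasi-periodic operators, and that strongly
mixing potentials are not uniformly localized.

At weak coupling most results are one-dimensional. On $\Z$, Damanik and Gorodetski
\cite{DGo} proved that pure point spectrum is dense among limit-periodic
operators (see also \cite{AD26}), and Jitomirskaya and Kachkovskiy \cite{JK}
treated monotone potentials at all couplings. For $d>1$ one has the unbounded
Maryland model \cite{FP}, and sums of one-dimensional potentials, which require an
action of product type. For $d\ge3$, weak independent disorder is not supposed to
localize all states; a proof that it leaves absolutely continuous spectrum is
given in the preprint \cite{O}.

$\blacklozenge$ We show that ULE does not depend on the dimension, on the size of
the potential, or on any property of the dynamics other than freeness. It occurs
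arbitrarily close, in measure, to \emph{every} hull.

\subsection{Requirements for the dynamical system}
Let $|x|=\max_j|x_j|$. For $C\subset\Om$ put $C(\om)=\{x\in\Z^d:T^x\om\in C\}$.
Call $C$ \emph{$D$-sparse} if $C\cap T^xC=\varnothing$ for $0<|x|\le D$. We fix a
$T$-invariant algebra $\cA$ of subsets of $\Om$ and assume only aperiodicity:

\smallskip\noindent
\textbf{(AP)} \emph{For every $D$, $\Om$ has a finite partition into $D$-sparse
sets from $\cA$.}
\smallskip

A \emph{step function} takes finitely many values, each on a set from $\cA$. A
hull is \emph{regulated} if it is a uniform limit of step functions. Condition
(AP) holds in the following cases.
\begin{enumerate}[(1)]
\item Any free Borel action on a standard Borel space, with $\cA$ the Borel sets,
since Borel graphs of bounded degree have finite Borel colorings \cite{KST}.
All bounded Borel hulls are regulated.
\item Any free action by translations of a torus, with $\cA$ the finite unions of
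half-open boxes. Continuous hulls and the hulls of \cite{Ch} are regulated.
\item Any free continuous action on a Cantor set, with $\cA$ the clopen sets.
The regulated hulls are exactly the continuous ones.
\end{enumerate}

\subsection{Lattice cubes and local Hamiltonians}
Let $\Lam_L(x)=\{y:|y-x|\le L\}$. For $H=\Delta+V$ and a finite set $\Lam$, we
write $H_\Lam$ for the restriction $\one_\Lam H\one_\Lam$ to $\ell^2(\Lam)$, and
$\Sigma(\Lam)$ for its spectrum. A function $\psi$ on $\Z^d$ is an
\emph{$E$-solution on $X$} if $(H\psi)(y)=E\psi(y)$ for all $y\in X$. For
$S\subset\Om$ let
\[
\dens S=\limsup_{L\to\infty}\ \sup_{\om\in\Om}
\frac{|S(\om)\cap\Lam_L(0)|}{|\Lam_L(0)|}.
\]
Then $\PP(S)\le\dens S$ for every invariant probability measure $\PP$ and
measurable $S$.

\subsection{Mirrors and walls: an informal discussion}
A weak potential cannot form a classically forbidden barrier. But a long
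one-dimensional sample of weak disorder reflects at all energies, and so does a
slab in $\Z^d$ whose potential depends only on the normal coordinate. Such a slab
has no spectral gap, and waves travel freely along it. Its effect is expressed
instead by a projection that almost commutes with the Hamiltonian.

We place such mirrors on the faces of large overlapping cubes which cover the
lattice, and add the potentials where faces cross. A general action admits no
invariant system of hyperplanes, so the variables do not separate globally. The
main observation is that this is unnecessary. If parallel faces are kept apart,
each cube carries an almost conserved projection, whatever the potential is
between the walls (Lemma \ref{lem:comm}). These projections replace strong
disorder. A lacunary sequence of local corrections then removes the resonances at
all scales, and one concludes by a deterministic scale induction as in \cite{Ch}.

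\subsection{Main results}
Throughout, $I$ is a compact interval of positive length. The coupling constant
is absorbed in $I$, so that weak coupling means that $|I|$ is small.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\eps>0$. There are $C,m>0$, depending only on $d$, $|I|$ and
$\eps$, with the following property. Let $T$ satisfy {\rm(AP)} and let
$f:\Om\to I$ be regulated. Then there are a set $S\in\cA$ with $\dens S\le\eps$
and a regulated hull $v:\Om\to I$, equal to $f$ outside $S$, such that for
\textbf{every} $\om\in\Om$:
\begin{enumerate}[\rm(A)]
\item $H_v(\om)$ has simple pure point spectrum;
\item it has an orthonormal eigenbasis $\{\psi_x\}_{x\in\Z^d}$, labeled by the
lattice sites, with $|\psi_x(y)|\le Ce^{-m|x-y|}$ for all $x,y$;
\item $|\langle\delta_x,\phi(H_v(\om))\delta_y\rangle|\le Ce^{-m|x-y|}$ for all
$x,y$ and all Borel functions $\phi$ with $|\phi|\le1$.
\end{enumerate}
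\end{theorem}

Freeness is necessary. If $T^x\om=\om$ with $x\ne0$, then $H_v(\om)$ commutes with
a lattice shift and has no simple eigenvalue.

\begin{corollary}\label{cor:anderson}
Let $V(x)$, $x\in\Z^d$, be non-constant i.i.d.\ random variables with values in
$I$, and let $\eps>0$. There is a random field $V'$ with values in $I$, which is a
shift-equivariant function of $V$, such that $\PP\{V'(0)\ne V(0)\}\le\eps$ and
$\Delta+V'$ almost surely satisfies {\rm(A)--(C)}.
\end{corollary}

As a factor of an i.i.d.\ field, $V'$ is mixing of all orders. So mixing does not
in itself exclude ULE. Likewise, example (2) gives ULE at arbitrarily weak coupling
over every free toral translation, including the Liouville ones.

The next corollary is a multi-dimensional counterpart, in a weaker topology, of a
theorem of Avila and Damanik \cite{AD05}.

\begin{corollary}\label{cor:generic}
Let $T$ be a free Borel action with an invariant probability measure $\PP$. In
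$L^1(\Om,\PP;I)$, the hulls $v$ for which $H_v(\om)$ almost surely has no
absolutely continuous spectrum form a dense $G_\delta$ set.
\end{corollary}

The hull in Theorem \ref{thm:main} is built for one value of the coupling. At the
price of uniformity, one hull can serve for almost all values.

\begin{theorem}\label{thm:all}
Let $T$ be a free Borel action of $\Z^d$ with an invariant probability measure
$\PP$, let $f:\Om\to I$ be Borel, and let $\eps>0$. There is a Borel hull
$v:\Om\to I$ with $\PP\{v\ne f\}\le\eps$ such that, for Lebesgue-a.e.\ $g\in\R$ and
$\PP$-a.e.\ $\om$, the operator $H_{gv}(\om)$ has pure point spectrum, and each of
its eigenfunctions is $O(\exp(-|y|^{1/9}))$.
\end{theorem}

\begin{remark}
The change of the hull is small in every $L^p$ with $p<\infty$, but in the uniform
norm it is only bounded by $|I|$. We do not prove density in the uniform norm. Nor
do we claim that $v$ is continuous in example (2), or that the eigenfunctions are
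unimodal in the sense of \cite{Ch}.
\end{remark}

Adding a constant to the hull only shifts the energy. We therefore assume from
now on that $I=[-h,h]$, and we set
\[
N=40^d,\qquad \lambda=\frac h{2dN}.
\]

\section{Markers, mirrors and walls}

\subsection{Markers}
We describe our constructions on the lattice, for a fixed $\om$. Each uses
finitely many translation-invariant rules of finite range, applied to the values
of step functions along the orbit. Since $\cA$ is an invariant algebra, the result
is again given by step functions on $\Om$. The first construction is standard
(cf.\ \cite{KST,GJ}).

\begin{lemma}\label{lem:mark}
For each integer $D\ge1$ there is a $D$-sparse set $M_D\in\cA$ such that, for every
$\om$, each site is within distance $D$ of $M_D(\om)$. It is a disjoint union of
$N$ sets from $\cA$ (``colors''), each of which is $20D$-sparse.
\end{lemma}

\begin{proof}
Partition $\Om$ into $20D$-sparse sets $C_1,\dots,C_n\in\cA$. For $i=1,\dots,n$ in
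turn, select those $x\in C_i(\om)$ which have no previously selected point within
distance $D$. This defines $M_D$. A cube of radius $20D$ is covered by $N$ sets of
diameter at most $D$, so it contains at most $N$ selected points. Scan
$C_1,\dots,C_n$ again, and give each selected point the first color not yet used
within distance $20D$ of it.
\end{proof}

The points of $M_D(\om)$ are called \emph{$D$-markers}. Clearly
$\dens M_D\le D^{-d}$.

\subsection{One-dimensional mirrors}
A \emph{mirror} of width $w$ is a function $u:\Z\to\R$ vanishing outside $[-w,w]$.
Let $\{\varphi_i\}$ be an orthonormal eigenbasis of $(\Delta+u)_{[-w,w]}$, and put
\[
\sigma(u)=\sum_i|\varphi_i(-w)\varphi_i(w)|.
\]
We use the finite-volume eigenfunction correlator bound of Kunz and Souillard
\cite{KS} (see also \cite[Ch.~12]{AW}), applied to the two endpoints. \emph{If the
values $u(n)$, $|n|\le w$, are independent and uniform on $[-a,a]$, $a>0$, then}
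\begin{equation}\label{eq:KS}
\EE\,\sigma(u)\le C_ae^{-c_aw},\qquad c_a>0 .
\end{equation}

\begin{lemma}\label{lem:mirror}
Let $\rho>w$, $J^\pm=\pm\rho+[-w,w]$ and $\tilde u(n)=u(\rho-|n|)$. There is an
orthogonal projection $P$ in $\ell^2(\Z)$ which is the identity on
$\{|n|<\rho-w\}$, vanishes on $\{|n|>\rho+w\}$, leaves each $\ell^2(J^\pm)$
invariant, and satisfies $\|[\Delta+\tilde u,P]\|\le4\sqrt{\sigma(u)}$.
\end{lemma}

\begin{proof}
Let $p$ project onto the span of those $\varphi_i$ with
$|\varphi_i(-w)|\le|\varphi_i(w)|$. Then
\begin{equation}\label{eq:p}
\|p\delta_{-w}\|^2+\|(1-p)\delta_w\|^2
=\sum_i\min\{|\varphi_i(-w)|^2,|\varphi_i(w)|^2\}\le\sigma(u).
\end{equation}
Identify each $J^\pm$ with $[-w,w]$ by $n\mapsto\rho-|n|$, and let $P=p$ there.
After deleting the four bonds which leave $J^\pm$, the operator $\Delta+\tilde u$
commutes with $P$. If $K$ is the hopping term of one of these bonds, then
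$\|[K,P]\|=\|(1-P)KP\|$. This equals $\|(1-p)\delta_w\|$ for an inner bond and
$\|p\delta_{-w}\|$ for an outer one. Now use \eqref{eq:p}.
\end{proof}

\subsection{Walls in general position}\label{ssec:walls}
Let $w\ge1$ and $R\ge20dNw$ be integers. We assign to each $R$-marker $z$ an
integer $\rho_z\in[2R,3R]$ so that the intervals
$J_j^\pm(z)=z_j\pm\rho_z+[-w,w]$ satisfy
\begin{equation}\label{eq:GP}
\big(J_j^+(z)\cup J_j^-(z)\big)\cap\big(J_j^+(z')\cup J_j^-(z')\big)=\varnothing
\qquad(1\le j\le d,\ \ 0<|z-z'|\le20R).
\end{equation}
To do so, treat the colors in turn. The markers already treated exclude at most
$4dN(4w+1)\le R$ values of $\rho_z$, and we take the smallest remaining one. A
similar separation of parallel faces appears in the orthogonal marker construction
of Gao and Jackson \cite{GJ}.

Given a mirror $u$ of width $w$, define the cube, the wall and the wall potential
of the marker $z$:
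\begin{gather*}
Q_z=\Lam_{\rho_z+w}(z),\qquad Z_z=Q_z\setminus\Lam_{\rho_z-w-1}(z),\\
U_z(y)=\one_{Q_z}(y)\sum_{j=1}^du(\rho_z-|y_j-z_j|).
\end{gather*}
Note that $U_z$ vanishes outside $Z_z$. There is a set $Z\in\cA$, independent of
$u$, with $Z(\om)=\bigcup_zZ_z$. The potential $U=\sum_zU_z$ is generated by a step
function on $\Om$, which we also denote by $U$. Each site lies in at least one and
at most $N$ of the cubes $Q_z$. Hence
\begin{equation}\label{eq:Usmall}
|u|\le\lambda\quad\Longrightarrow\quad|U|\le h/2 .
\end{equation}
The $5w$-neighborhood of $Z_z$ has at most $2d(12w+1)(8R)^{d-1}$ sites. So the set
$Z^+=\{\om:Z(\om)\cap\Lam_{5w}(0)\ne\varnothing\}\supset Z$ satisfies
\begin{equation}\label{eq:dens}
\dens Z^+\le C_d\,w/R .
\end{equation}

Let $A_z$ be the tensor product of $d$ copies of the projection of Lemma
\ref{lem:mirror}, with $\rho=\rho_z$, translated to $z$. It is an orthogonal
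projection, $A_z=\one_{Q_z}A_z\one_{Q_z}$, and $A_z\delta_y=\delta_y$ for
$y\in Q_z\setminus Z_z$. In particular, if $|x-z|\le R$, then
\begin{equation}\label{eq:Asupp}
A_z\delta_y=\delta_y\ \text{ for }y\in\Lam_{R/2}(x),\qquad
Q_z\subset\Lam_{5R-1}(x).
\end{equation}

\begin{lemma}\label{lem:comm}
Let $V$ be a bounded potential. Suppose that, for some real numbers $t_{z'}$,
\[
\Big|V-U-\sum_{z'}t_{z'}\one_{Q_{z'}}\Big|\le\beta\quad\text{on }Z_z .
\]
Then $\|[\Delta+V,A_z]\|\le4d\sqrt{\sigma(u)}+2\beta$.
\end{lemma}

\begin{proof}
Since $A_z$ is supported in $Q_z$, the commutator $[\Delta+U_z,A_z]$ is unchanged
if the factor $\one_{Q_z}$ is dropped from $U_z$. The variables then separate, and
Lemma \ref{lem:mirror} bounds the norm by $4d\sqrt{\sigma(u)}$.

Suppose that $A_z(y,y')\ne0$ and $y\ne y'$. Then $y,y'\in Z_z$, and for each $j$
either $y_j=y'_j$, or both coordinates lie in the same interval $J_j^+(z)$ or
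$J_j^-(z)$. A function commutes with $A_z$ if it takes equal values at all such
pairs $y,y'$. This is true of $\one_{Q_z}$ and of every function vanishing on
$Z_z$. The latter include $U_{z'}$ and $\one_{Q_{z'}}$ for $|z-z'|>20R$.

Let $0<|z-z'|\le20R$. The functions $U_{z'}$ and $\one_{Q_{z'}}$ depend on $y_j$
only through
\[
\one\{|y_j-z'_j|\le\rho_{z'}+w\}\quad\text{and}\quad u(\rho_{z'}-|y_j-z'_j|).
\]
Both are constant on any interval which misses $J_j^+(z')\cup J_j^-(z')$. By
\eqref{eq:GP} they are constant on $J_j^+(z)$ and on $J_j^-(z)$. So $U_{z'}$ and
$\one_{Q_{z'}}$ commute with $A_z$.

Thus $V-U_z$ is the sum of a function commuting with $A_z$ and a function bounded
by $\beta$.
\end{proof}

\section{Wegner-type bounds and spectral spacings}

\subsection{A thin control grid}
Only a small fraction of the sites may be altered, so we need a thin set which
every eigenfunction has to visit. Define $\Gamma\in\cA$ by
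\[
\Gamma(\om)=\bigcup_{z\in M_r(\om)}\Lam_{r+2}(z)\setminus\Lam_r(z).
\]
Since $\dens\Gamma\le4d(2r+5)^{d-1}r^{-d}$, we can fix $r=r(d,\eps)$ so that
$\dens\Gamma\le\eps/2$.

\begin{lemma}\label{lem:UC}
{\rm(a)} For any potential, an $E$-solution on $\Z^d$ which vanishes on
$\Gamma(\om)$ is zero.

{\rm(b)} There is $\kappa=\kappa(d,h,r)>0$ such that, whenever $|V|\le2h$,
$|E|\le2d+2h+1$ and $\Lam$ is a cube of radius greater than $r$,
\begin{equation}\label{eq:UC}
\kappa\|\varphi\|\le\|\one_{\Gamma(\om)}\varphi\|+\|(H_\Lam-E)\varphi\|,
\qquad\varphi\in\ell^2(\Lam).
\end{equation}
\end{lemma}

\begin{proof}
We start with (b). Extend $\varphi$ by zero, and let $z$ be an $r$-marker with
$X=\Lam\cap\Lam_r(z)\ne\varnothing$. Since $\Lam$ is wider than $\Lam_r(z)$, one of
the sets $X\pm e_1$ lies in $\Lam$; say $X-e_1\subset\Lam$. For $y\in X$ and
$y'=y-e_1$,
\[
\varphi(y)=((H_\Lam-E)\varphi)(y')+(E-V(y'))\varphi(y')-\varphi(y'-e_1)
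-\sum_{j\ge2,\,\pm}\varphi(y'\pm e_j).
\]
Each site on the right is outside $\Lam$, or in
$\Lam_{r+2}(z)\setminus\Lam_r(z)$, or in $X$ with a smaller first coordinate than
$y$. Induction on the first coordinate gives
\[
\sum_X|\varphi|^2\le C(d,h,r)\sum_{\Lam\cap\Lam_{r+2}(z)}
\big(|\one_{\Gamma(\om)}\varphi|^2+|(H_\Lam-E)\varphi|^2\big).
\]
The cubes $\Lam_r(z)$ cover the lattice, and each site lies in at most $N$ cubes
$\Lam_{r+2}(z)$. Summing over $z$ proves (b). The same recursion on $\Z^d$ proves
(a).
\end{proof}

\subsection{Local control of spectral spacings}
Let $S=\Gamma\cup Z$, with $Z$ as in Sect.~\ref{ssec:walls}. Fix $\om$, a site $c$
and integers $r<L\le D$. A \emph{test cube} is a cube of radius $3L$ contained in
$\Lam_{3D}(c)$. Two test cubes are \emph{distant} if their centers are more than
$8L$ apart.

\begin{lemma}\label{lem:local}
There is $C_1=C_1(d)$ such that the following holds for $D\ge D_*(d,h,r)$,
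$0<b\le D^{-C_1}$ and $|V|\le3h/2$. There is a function $W$ supported in
$S(\om)\cap\Lam_{5D}(c)$, with $0\le W\le b$, such that for the potential $V+W$:
\begin{enumerate}[\rm(i)]
\item $\dist(\Sigma(\Lam),\Sigma(\Lam'))\ge b^3$ for all distant test cubes
$\Lam,\Lam'$;
\item the eigenvalues of each test cube are simple and at least $b^3$ apart.
\end{enumerate}
If $L=5R$, then {\rm(i)} alone can be achieved by such a function of the special
form
\begin{equation}\label{eq:special}
W=\one_{S(\om)}\sum_zt_z\one_{Q_z}.
\end{equation}
\end{lemma}

\begin{proof}
We choose $W$ at random. For the first assertion, its values on
$\Gamma(\om)\cap\Lam_{3D}(c)$ are independent and uniform on $[0,b]$, and $W=0$
elsewhere. For the second, the $t_z$ with $z\in\Lam_{4D}(c)$ are independent and
uniform on $[0,b/N]$, and the other $t_z$ vanish. In both cases $|V+W|\le2h$. Let
$s=b^3$. Below, $C$ depends only on $d$.

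\textbf{1. The Wegner-type bound.} We use Stollmann's monotonicity argument
\cite{St}. Let $n\le(9D)^d$ be the number of variables on which $W|_\Lam$ depends.
Raise all of them at unit speed. Then $W$ does not decrease, and it increases at
speed at least $1$ on $\Gamma(\om)\cap\Lam$. By \eqref{eq:UC} and the
Hellmann--Feynman formula, every eigenvalue of $H_\Lam$ increases at speed at least
$\kappa^2$. Integrate along the lines parallel to $(1,\dots,1)$, each of which
enters the parameter cube through one of $n$ faces. We find that the $i$-th
eigenvalue lies in a given interval of length $2s$ with probability at most
$2snN/(\kappa^2b)$.

Distant test cubes depend on disjoint sets of variables. In the second case this
is because they are more than $2L=10R$ apart, while each $Q_z$ has diameter at most
$8R$. Condition on the variables of $\Lam'$, and sum over the pairs of eigenvalues
and of cubes. Then (i) fails with probability at most $D^Cs/b$.

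\textbf{2. The Minami-type bound.} Consider the first choice of $W$, and let
$G=(H_\Lam-E-is)^{-1}$. Minami's lemma \cite{Mi,GV} states that if independent
variables with densities at most $1/b$ are added to two diagonal entries $x\ne y$
of a self-adjoint matrix, then the principal minor of $\im G$ on $\{x,y\}$ has
expectation at most $\pi^2/b^2$.

Suppose that $H_\Lam$ has at least two eigenvalues in $[E-s,E+s]$, and let $\Pi$ be
the spectral projection of this interval. We may assume $s\le\min\{1,\kappa/2\}$.
Then \eqref{eq:UC} gives $\Pi\one_{\Gamma(\om)}\Pi\ge\frac14\kappa^2\Pi$. Also
$\im G\ge\Pi/(2s)$. Therefore the nonnegative matrix
$\one_{\Gamma(\om)}(\im G)\one_{\Gamma(\om)}$ has two eigenvalues not smaller than
$\kappa^2/(8s)$, and the sum of its principal $2\times2$ minors is at least
$\kappa^4/(64s^2)$. By Markov's inequality, this has probability at most
$64\pi^2\kappa^{-4}|\Lam|^2s^2/b^2$. Sum over the test cubes and over the $O(1/s)$
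relevant energies $E\in s\Z$. Then (ii) fails with probability at most $D^Cs/b^2$.

The total probability of failure is at most $2D^Cb$, which is less than $1$ for
$C_1=C+1$.
\end{proof}

\section{Separation of local spectra: construction of the hull}

\subsection{Relations between the key parameters}
Fix an integer $K\ge20dN$ with $C_d/K\le\eps/2$. All other parameters are functions
of one integer $w$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|l|l|}\hline
R=Kw,\quad L_0=5R & L_{k+1}=L_k^2 & D_k=L_k^3\\ \hline
\eta_k=\exp(-L_k^{1/5}) & \beta_k=\exp(-3L_k^{1/10}) &
b_{k,i}=\beta_k^{\,4^{i-1}},\ \ 1\le i\le N\\ \hline
\end{array}
\]
In Sections 4--6, $w$ is sufficiently large in terms of $d,h,\eps$ only. Note that
$\beta_{k+1}=\eta_k^3$ and $\eta_k\le b_{k,N}^4$. So, in the lexicographic order of
the pairs $(k,i)$, each amplitude $b_{k,i}$ is at most the fourth power of the
preceding one.

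By \eqref{eq:KS} we can fix a mirror $u$ of width $w$ with
\begin{equation}\label{eq:u}
|u|\le\lambda,\qquad \sqrt{\sigma(u)}\le\eta_0^3 .
\end{equation}
Construct $Z$ and $U$ as in Sect.~\ref{ssec:walls}, and let $S=\Gamma\cup Z$. By
\eqref{eq:dens}, $\dens S\le\eps$. Write $B_k(x)=\Lam_{3L_k}(x)$.

\subsection{Separation bounds uniform in $\om$}

\begin{lemma}\label{lem:hull}
There is a regulated hull $v:\Om\to[-h,h]$, equal to $f$ outside $S$, such that for
every $\om$ the potential $V(x)=v(T^x\om)$ has the following properties.
\begin{enumerate}[\rm(a)]
\item If $k\ge0$ and $8L_k<|x-y|\le D_k$, then
$\dist\big(\Sigma(B_k(x)),\Sigma(B_k(y))\big)\ge2\eta_k$.
\item If $k\ge1$, the eigenvalues of $H_{B_k(x)}$ are simple and at least $2\eta_k$
apart.
\item $\|[\Delta+V,A_z]\|\le(4d+4)\eta_0^3$ for every $R$-marker $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the hull equal to $U$ on $S$ and to $f$ elsewhere. We add corrections
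indexed by the pairs $(k,i)$, in lexicographic order.

At step $(k,i)$ let $b=b_{k,i}$, and choose a step function within $b^4$ of the
current hull in the uniform norm. Apply Lemma \ref{lem:local} to the potential
generated by this step function, with $L=L_k$ and $D=D_k$, at every $D_k$-marker
$c$ of color $i$. For $k=0$ use the form \eqref{eq:special}; for $k\ge1$ use the
first assertion of the lemma. The data of the lemma, seen from $c$, take finitely
many values, and we fix one choice of $W$ for each of them. The cubes
$\Lam_{5D_k}(c)$ are disjoint. Hence the sum of these functions $W$ is generated by
a step function with values in $[0,b]$ and support in $S$. Add it to the current
hull.

The hulls converge uniformly to a regulated function $v$, equal to $f$ outside $S$.
On $S$ we have $|v|\le h/2+2\beta_0\le h$ by \eqref{eq:Usmall}.

Given $k$ and $x$, take a $D_k$-marker $c$ within distance $D_k$ of $x$. Let $i$ be
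its color and $b=b_{k,i}$. The cubes in (a) and (b) are test cubes for $c$. The
corrections made after step $(k,i)$ add up to at most $2b^4$. So on
$\Lam_{3D_k}(c)$ the final potential is within $3b^4$ of the one provided by Lemma
\ref{lem:local}. By the min-max principle, the separations remain at least
$b^3-6b^4\ge2b^4\ge2\eta_k$. This proves (a) and (b).

The corrections with $k=0$ have the form \eqref{eq:special}, and all the others add
up to at most $2\beta_1=2\eta_0^3$. Thus (c) follows from Lemma \ref{lem:comm} and
\eqref{eq:u}.
\end{proof}

$\blacklozenge$ The special form of the first corrections is essential. They are
much larger than $\eta_0$, and arbitrary corrections of that size could destroy
(c).

\section{Scale induction}

We now fix $\om$ and put $H=H_v(\om)$. This section follows the multi-scale
analysis of \cite{DK} in the deterministic form used in \cite{Ch}. Let
\[
m_0=\frac1{L_0+1},\qquad m_{k+1}=m_k\big(1-L_k^{-1/3}\big),
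\]
so that $m_k\ge m_0/2\ge1/(4L_0)$ for all $k$.

\begin{definition}
Fix $E\in\R$. A site $x$ is \emph{$k$-resonant} if
$\dist(E,\Sigma(B_k(x)))<\eta_k$. It is \emph{$k$-regular} if every $E$-solution
$\psi$ on $\Lam_{L_k}(x)$ satisfies
\[
|\psi(x)|\le e^{-m_k(L_k+1)}\max_{\Lam_{L_k+1}(x)}|\psi| .
\]
Otherwise it is \emph{$k$-singular}.
\end{definition}

Let $a\ge0$ be an integer. If $\psi$ is an $E$-solution on $\Lam_a(x)$, and this
cube has no $k$-singular site, then $\lfloor a/(L_k+1)\rfloor$ iterations give
\begin{equation}\label{eq:iter}
|\psi(x)|\le e^{-m_k(a-L_k)}\max_{\Lam_a(x)}|\psi| .
\end{equation}
For $a=0$ this holds without any assumption.

\begin{lemma}\label{lem:MSA}
For all $E$ and $k\ge0$, every $k$-singular site is $k$-resonant. Consequently,
the distance between two $k$-singular sites is either at most $8L_k$ or greater
than $D_k$.
\end{lemma}

\begin{proof}
For each $k$, the second assertion follows from the first and Lemma
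\ref{lem:hull}(a).

\textbf{1. The initial scale.} Suppose that $x$ is not $0$-resonant, and let $\psi$
be an $E$-solution on $\Lam=\Lam_{L_0}(x)$. Take an $R$-marker $z$ with
$|x-z|\le R$. By \eqref{eq:Asupp}, $A_z\psi$ is supported in $\Lam$, it equals
$\psi(x)$ at $x$, and $(H-E)A_z\psi=[H,A_z]\one_\Lam\psi$. Lemma
\ref{lem:hull}(c) gives
\[
|\psi(x)|\le\|A_z\psi\|\le\eta_0^{-1}\|(H_{B_0(x)}-E)A_z\psi\|
\le(4d+4)\,\eta_0^2\,|\Lam|^{1/2}\max_\Lam|\psi| .
\]
The coefficient on the right is less than $e^{-1}=e^{-m_0(L_0+1)}$, so $x$ is
$0$-regular.

\textbf{2. The induction step.} Write $L=L_k$, $L'=L^2$, $B=B_{k+1}(x)$, and
suppose that $x$ is not $(k+1)$-resonant. Then $G=(H_B-E)^{-1}$ has norm at most
$\eta_{k+1}^{-1}$. Since $6L'\le D_k$, the set $X$ of $k$-singular sites in $B$ is
empty or has diameter at most $8L$.

Let $|y-x|\in\{L',L'+1\}$, and put
\[
a_1=\big(\min\{\dist(x,X),L'\}-1\big)_+,\qquad a_2=(L'-a_1-8L-2)_+ .
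\]
If $a_2>0$, then $X\subset\Lam_{a_1+8L+1}(x)$. So each of the cubes $\Lam_{a_1}(x)$
and $\Lam_{a_2}(y)$ either has radius zero or misses $X$. These cubes are disjoint
and lie in $B$, and $a_1+a_2\ge L'-8L-2$. Off the diagonal, the kernel of $G$ is an
$E$-solution in each variable. Applying \eqref{eq:iter} in the first variable and
then in the second, we obtain
\[
|G(x,y)|\le\eta_{k+1}^{-1}e^{-m_k(L'-10L-2)} .
\]

Now let $\psi$ be an $E$-solution on $\Lam_{L'}(x)$, and
$M=\max_{\Lam_{L'+1}(x)}|\psi|$. The function
$\varphi=(H_B-E)\one_{\Lam_{L'}(x)}\psi$ is supported on the sites $y$ just
considered, and $|\varphi|\le2dM$. Hence
\[
|\psi(x)|=|(G\varphi)(x)|\le2d(2L'+3)^d\,e^{L^{2/5}}e^{-m_k(L'-10L-2)}M .
\]
This is at most $e^{-m_{k+1}(L'+1)}M$, because $m_k\ge1/(4L)$ implies
\[
m_k(L'-10L-2)-m_{k+1}(L'+1)\ge m_k(L^{5/3}-10L-3)\ge L^{2/3}/5 .
\]
So $x$ is $(k+1)$-regular.
\end{proof}

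\section{Uniform localization. Simplicity of spectra}

We use the following standard fact (see \cite{Ki}): for spectrally almost every
$E$ there is a nonzero, polynomially bounded $E$-solution on $\Z^d$. In particular,
if all polynomially bounded solutions are square summable, the spectrum is pure
point.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $v$ from Lemma \ref{lem:hull}, and let $\mu=m_0/6$.

\textbf{1. Decay.} Let $\psi$ be an $E$-solution on $\Z^d$, and suppose that a site
$x$ is $k$-singular for all $k\ge k_0$. If $t=|y-x|\ge20L_{k_0}$, choose $k$ with
$20L_k\le t<20L_{k+1}$. The points of $\Lam_{\lfloor t/2\rfloor}(y)$ are at
distances between $10L_k$ and $30L_{k+1}\le D_k$ from $x$. By Lemma \ref{lem:MSA}
they are all $k$-regular. Since $\lfloor t/2\rfloor-L_k\ge t/3$, \eqref{eq:iter}
gives
\begin{equation}\label{eq:decay}
|\psi(y)|\le e^{-\mu t}\max_{\Lam_{t/2}(y)}|\psi| .
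\end{equation}

If $\psi$ is polynomially bounded and $\psi(x)\ne0$, then $x$ is $k$-singular for
all large $k$. By \eqref{eq:decay}, $\psi$ decays exponentially. So the spectrum is
pure point.

If $\psi$ is a normalized eigenfunction and $|\psi|$ is maximal at $\hat x$, then
$\hat x$ is $k$-singular for all $k\ge0$. As $20L_0\mu\le4$, we get
\begin{equation}\label{eq:ULE}
|\psi(y)|\le e^4e^{-\mu|y-\hat x|}\qquad\text{for all }y .
\end{equation}

\textbf{2. Simplicity.} We use the argument of Klein and Molchanov \cite{KM}.
Suppose that $E$ has two orthonormal eigenfunctions. For large $k$, by
\eqref{eq:ULE}, their restrictions to $B=B_k(0)$ span a two-dimensional space on
which $\|(H_B-E)\varphi\|\le e^{-\mu L_k}\|\varphi\|$. So $H_B$ has two eigenvalues
within $e^{-\mu L_k}$ of $E$. For large $k$ this contradicts Lemma
\ref{lem:hull}(b), and (A) follows.

\textbf{3. Labeling by the lattice.} Let $\{\psi_j\}$ be an orthonormal eigenbasis,
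with centers $\hat x_j$. By \eqref{eq:ULE} there is $n_0=n_0(d,\mu)$ such that each
$\psi_j$ has at least half of its mass in $\Lam_{n_0}(\hat x_j)$. By Parseval's
identity, a site is the center of at most $2(2n_0+1)^d$ eigenfunctions.

In the unitary matrix $(\psi_j(y))_{y,j}$, replace by zero all entries with
$|y-\hat x_j|>n$. By Schur's test, the change has norm less than $1$ for some
$n=n(d,\mu)$, so the new matrix is invertible. Hence any $p$ of its columns have
nonzero entries in at least $p$ rows, and conversely. Hall's theorem for locally
finite bipartite graphs gives a bijection $j\mapsto x_j$ onto $\Z^d$ with
$|x_j-\hat x_j|\le n$. Together with \eqref{eq:ULE}, this proves (B).

\textbf{4. Dynamical localization.} By (B),
\[
|\langle\delta_x,\phi(H)\delta_y\rangle|\le\sum_z|\psi_z(x)\psi_z(y)|
\le C\sum_ze^{-\mu|x-z|-\mu|z-y|}\le C'e^{-\mu|x-y|/2}.
\]
So the theorem holds with $m=\mu/2$. All constants depend only on $d,h,\eps$.
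\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anderson}]
Let $\Om\subset I^{\Z^d}$ be the set of configurations with no nonzero period. It is
an invariant Borel set of full measure, on which the shift acts freely. Apply
Theorem \ref{thm:main} to $f(\om)=\om_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Density follows from Theorem \ref{thm:main}. For a probability measure $\nu$ on
$J=[-2d-h,2d+h]$, the Hellinger integral
\[
a(\nu)=\int_J\Big(\frac{d\nu_{\rm ac}}{dE}\Big)^{1/2}dE
=\inf_{0<\phi\in C(J)}\frac12\Big(\int\phi\,d\nu+\int_J\frac{dE}{\phi}\Big)
\]
is bounded and weakly upper semicontinuous. Let $\nu_{v,\om}$ be the spectral
measure of $\delta_0$ for $H_v(\om)$. If $v_n\to v$ almost everywhere, then almost
surely $H_{v_n}(\om)\to H_v(\om)$ strongly. By Fatou's lemma along subsequences,
$v\mapsto\int a(\nu_{v,\om})\,d\PP$ is upper semicontinuous in $L^1$. Its zero set
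is therefore a $G_\delta$. By the invariance of $\PP$, this is the set in question.
\end{proof}

\section{Almost every coupling. Proof of Theorem \ref{thm:all}}

As $g\to0$, thicker mirrors are needed. We therefore use infinitely many
generations of walls, each of which overwrites the earlier ones.

\subsection{The parametric family of hulls}
Let $w_1$ be large and $w_{k+1}=R_k=w_k^2$. Let $Z^{(k)}$ and $U^{(k)}$ be the wall
set and the wall potential of Sect.~\ref{ssec:walls}, for the parameters $w_k,R_k$
and a mirror $u_k$. Let $\ell(\om)$ be the largest $k$ with $\om\in Z^{(k)}$, and
put $\ell(\om)=0$ if there is no largest such $k$.

For each $j\ge1$, fix a finite Borel partition of $\Om$ into $10R_{j+4}$-sparse
sets, and let $\tau_j:\Om\to[0,1]$ be constant on each of its elements. The values
of the $\tau_j$ on these elements, and the values $u_k(n)$, $|n|\le w_k$, form the
parameter $\vartheta$. We take them independent, and uniform on $[0,1]$ and on
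$[-\lambda,\lambda]$ respectively. Put
\[
v=v_*+\one_\Gamma\sum_{j\ge\max\{\ell,1\}}e^{-w_j}\tau_j,\qquad
v_*=\begin{cases}U^{(\ell)},&\ell\ge1,\\ f\,\one_{\Om\setminus\Gamma},&\ell=0.\end{cases}
\]
For large $w_1$, \eqref{eq:Usmall} and \eqref{eq:dens} give $|v|\le h$ and
$\PP\{v\ne f\}\le\eps/2+\sum_kC_d/w_k\le\eps$.

\subsection{Exclusion of bad parameters}
Write $H=H_{gv}(\om)$ and
\begin{gather*}
X_k=\Lam_{5R_k}(0),\qquad Y_k=X_{k+1}\setminus X_{k-1},\qquad
s_k=\exp(-w_{k-1}^{1/3}),\\
F_k=\{E:\dist(E,\Sigma(Y_k))\le2s_k\}.
\end{gather*}

\begin{lemma}\label{lem:good}
For almost every $(\vartheta,g,\om)$ the following hold.
\begin{enumerate}[\rm(a)]
\item For all large $k$, the cube $X_k$ meets no $Z^{(j)}(\om)$ with $j>k$.
\item For all large $k$, $\sigma(gu_k)\le\exp(-w_k^{2/3})$.
\item For each $x\in\Gamma(\om)$ and all large $k$,
$\|\one_{F_k}(H_{X_{k-1}})\delta_x\|\le s_k^{1/8}$.
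\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dens}, $Z^{(j)}(\om)$ meets $\Lam_{5w_j}(0)=X_{j-1}$ with probability
at most $C_d/w_j$. So (a) holds for a.e.\ $\om$ by the Borel--Cantelli lemma. In the
same way, \eqref{eq:KS} gives (b) for each $g\ne0$ and a.e.\ $\vartheta$.

For (c), fix $g\ne0$, $\om$ and $x\in\Gamma(\om)$, and let $k$ be large. By
sparseness, the parameter $\tau_{k-3}(T^x\om)$ enters the potential on $X_{k+1}$
only at the site $x\in X_{k-1}$, where its coefficient is $ge^{-w_{k-3}}$. Thus
$F_k$ does not depend on it. The spectral averaging bound (see \cite{AW}) states
that, for a self-adjoint matrix $H'$ and a Borel set $F$,
\[
\int_\R\|\one_F(H'+t\one_{\{x\}})\delta_x\|^2\,dt\le|F| .
\]
Since $w_{k-3}=w_{k-1}^{1/4}$ and $|Y_k|\le(11w_{k-1}^8)^d$, it follows that
\[
\EE_\vartheta\|\one_{F_k}(H_{X_{k-1}})\delta_x\|^2
\le4s_k|Y_k|\,|g|^{-1}e^{w_{k-3}}\le s_k^{1/2}.
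\]
Markov's inequality and the Borel--Cantelli lemma give (c) for a.e.\ $\vartheta$.
The three conditions are Borel in $(\vartheta,g,\om)$, so Fubini's theorem applies.
\end{proof}

\subsection{End of the proof}
Choose $\vartheta$ so that Lemma \ref{lem:good} holds for a.e.\ $(g,\om)$, and fix
such a pair. Let $A^{(k)}$ be the projection built from the mirror $gu_k$, for an
$R_k$-marker within distance $R_k$ of the origin. Below, $k$ is large. By (a), the
potential on the wall of this marker differs from $gU^{(k)}$ by at most
$2|g|e^{-w_k}$. Lemma \ref{lem:comm} and (b) give
$\|[H,A^{(k)}]\|\le\exp(-\sqrt{w_k})$. By \eqref{eq:Asupp}, $A^{(k)}$ is the
identity on $X_{k-1}$, and both $A^{(k)}$ and $[H,A^{(k)}]$ are supported in $X_k$.

Let $\psi\ne0$ be a polynomially bounded $E$-solution on $\Z^d$, and put
$\psi_k=A^{(k)}\psi$. Then $\|\psi_k\|$ is bounded by a fixed power of $w_k$, and
\begin{equation}\label{eq:quasi}
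\|(H-E)\psi_k\|=\|[H,A^{(k)}]\one_{X_k}\psi\|\le\gamma_k:=\exp(-\sqrt{w_k}/2).
\end{equation}
By Lemma \ref{lem:UC}(a), there is $x\in\Gamma(\om)$ with $\psi(x)\ne0$.

Suppose that $\dist(E,\Sigma(Y_k))\le s_k$. Then $[E-s_k,E+s_k]\subset F_k$. Split
$\psi_{k-1}$ by the projection $\one_{F_k}(H_{X_{k-1}})$. Using (c) and
\eqref{eq:quasi}, we obtain
\[
|\psi(x)|=|\psi_{k-1}(x)|\le s_k^{1/8}\|\psi_{k-1}\|+\gamma_{k-1}/s_k .
\]
The right side tends to zero as $k\to\infty$. Hence $\dist(E,\Sigma(Y_k))>s_k$ for
all large $k$.

The difference $\psi_{k+1}-\psi_k$ is supported in $Y_k$, so \eqref{eq:quasi} yields
$\|\psi_{k+1}-\psi_k\|\le2\gamma_k/s_k$. Since $\psi_k\to\psi$ pointwise, for
$y\in X_{k+1}\setminus X_k$ we get
\[
|\psi(y)|\le\sum_{j\ge k}2\gamma_j/s_j\le\exp(-\sqrt{w_k}/4)\le\exp(-|y|^{1/9}),
\]
where the last step uses $|y|\le5w_k^4$. Thus every polynomially bounded solution
is square summable and has the stated decay. The spectrum is therefore pure point,
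and Theorem \ref{thm:all} is proved. \qed

\end{document}
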